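\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{\hspace{\parindent}\bf Theorem}[section]
\newtheorem{Lemma}{\hspace{\parindent}\bf Lemma}[section]
\newtheorem{Proposition}{\hspace{\parindent}\bf Proposition}[section]
\newtheorem{Definition}{\hspace{\parindent}\bf Definition}[section]
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hs}{\dot H^{\sigma/2}}

\begin{document}

\title{\textbf{A short proof of existence and uniqueness\\
for the fractional porous medium equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of a theorem of de Pablo, Quir\'os,
Rodr\'{\i}guez and V\'azquez: if $0<\sigma<2$ and $m>m_*=(N-\sigma)_+/N$, then
the equation
$$
\partial_tu+(-\Delta)^{\sigma/2}(|u|^{m-1}u)=0,\qquad x\in\R^N,\ t>0,
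$$
has exactly one weak solution for each initial datum in $L^1(\R^N)$. The
solution is the limit of a single sequence of ordinary differential equations.
The $L^1$-$L^\infty$ smoothing effect comes from an explicit barrier that
depends only on time, and uniqueness from doubling the time variable. No
extension problem, semigroup generation theorem, Sobolev inequality or Moser
iteration is needed, and all dimensions and exponents are treated together.
\end{abstract}

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
\dfrac{\partial u}{\partial t}+(-\Delta)^{\sigma/2}(|u|^{m-1}u)=0,
&\qquad x\in\R^N,\ t>0,\\[4mm]
u(x,0)=f(x),&\qquad x\in\R^N,
\end{array}
\right.
\end{equation}
where $N\ge1$, $0<\sigma<2$, $m>0$, and $f\in L^1(\R^N)$ may change sign. The
operator $(-\Delta)^{\sigma/2}$ has Fourier symbol $|\xi|^\sigma$. We will work
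with its kernel representation,
$$
(-\Delta)^{\sigma/2}g(x)=\mbox{P.V.}\int_{\R^N}(g(x)-g(y))K(x-y)\,dy,
\qquad K(z)=\frac{C_{N,\sigma}}{|z|^{N+\sigma}},
$$
where $C_{N,\sigma}>0$ is the constant that produces this symbol.

De Pablo, Quir\'os, Rodr\'{\i}guez and V\'azquez \cite{PQRV} proved that
Problem~\eqref{eq:main} has a unique weak solution whenever
$m>m_*=(N-\sigma)_+/N$. They extend the problem to a half-space, solve elliptic
problems in cylinders, and apply the Crandall-Liggett theorem to obtain
solutions for bounded data. These solutions are then shown to be strong, and a
smoothing effect is derived from the Stroock-Varopoulos and
Nash-Gagliardo-Nirenberg inequalities by a Moser iteration followed by a second
iteration. A last approximation reaches integrable data.

Several parts of this scheme have since been replaced. The most direct proof of
the full result known to us is in \cite{PQR}. It dispenses with the extension,
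but retains the elliptic problems in balls, the Crandall-Liggett theorem, the
functional inequalities and the Moser iteration. Del Teso, Endal and Jakobsen
\cite{TEJ1}, \cite{TEJ2} construct solutions by compactness for very general
operators, and Chang \cite{Chang} uses Rothe's method for general Dirichlet
forms. These works take data in $L^1\cap L^\infty$ and in $L^{m+1}$
respectively, so a smoothing effect must still be added to reach $L^1$. For
$m>1$, Bonforte and Endal \cite{BE} obtain one without iteration, from Green
function estimates and the B\'enilan-Crandall inequality.

Our proof rests on the following observation. A function of mass $M$ can exceed
the level $k/2$ only on a set of measure at most $2M/k$. Hence every point
where it exceeds $k$ interacts, through the kernel, with many points at distance
of order $(M/k)^{1/N}$ where it is below $k/2$. This pushes the solution below
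a level $k(t)$ that solves
\begin{equation}\label{eq:ode}
k'=-c\,M^{-\sigma/N}k^{m+\sigma/N}.
\end{equation}
Solutions of \eqref{eq:ode} come down from infinity exactly when
$m+\sigma/N>1$, that is, when $m>m_*$. The argument does not use the singularity
of the kernel at very small scales. It therefore applies to a truncated problem,
which is solved by Picard's theorem, and one passage to the limit then gives the
weak solution for any integrable datum.

The individual ideas have precedents. Lower bounds for the fractional Laplacian
at a maximum point, in terms of an integral norm, were used for fluid and
Burgers equations by C\'ordoba and C\'ordoba \cite{CC} and by Chan, Czubak and
Silvestre \cite{CCS}; see also Constantin and Vicol \cite{CV}. Our estimate is a
version of these for level sets, and is akin to the lemma of Savin and Valdinoci
reproduced in \cite[Lemma 6.1]{DPV}. Equations with integrable kernels are the
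subject of \cite{AMRT}, and approximation by bounded operators combined with
local $L^1$ compactness appears in \cite{TEJ1}. The uniqueness proof adapts
Otto's argument for local equations \cite{Otto}, itself based on Kruzhkov's
doubling of variables. What we contribute is the barrier at the level of the
truncated problem, and the resulting short route to the theorem.

\section{Main results}

Weak solutions are understood in the sense of \cite{PQRV}; see
Definition~\ref{def:weak} below. The first result is \cite[Theorem 2.1]{PQRV},
together with the smoothing effect.

\begin{Theorem}\label{th:main}
Let $0<\sigma<2$, $m>m_*$ and $f\in L^1(\R^N)$. Then Problem~\eqref{eq:main} has
exactly one weak solution. For every $t>0$ it satisfies
\begin{equation}\label{eq:smoothing}
\|u(\cdot,t)\|_\infty\le C\,t^{-\gamma}\|f\|_1^{\sigma\gamma/N},
\qquad \gamma=(m-1+\sigma/N)^{-1},
\end{equation}
with $C=C(m,N,\sigma)$.
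\end{Theorem}

Uniqueness follows from a contraction property that holds for all exponents.

\begin{Theorem}\label{th:contraction}
Let $0<\sigma<2$ and $m>0$. Any two weak solutions $u_1,u_2$ with data
$f_1,f_2\in L^1(\R^N)$ satisfy
$$
\int_{\R^N}(u_1-u_2)_+(x,t)\,dx\le\int_{\R^N}(f_1-f_2)_+(x)\,dx
\qquad\mbox{for every }t\ge0.
$$
\end{Theorem}

\noindent\emph{Remarks. } (a) Since a time translate of a weak solution is a
weak solution, the two theorems give an order-preserving contraction semigroup
in $L^1(\R^N)$ for $m>m_*$.

\smallskip

\noindent(b) Theorem~\ref{th:contraction} does not assume that $\partial_tu$ is
a function. Nor does it use the energy near $t=0$, which enters Oleinik's
classical uniqueness argument but is not controlled by the definition. For
uniqueness of very weak solutions when $m<1$, see \cite{BPQ}.

\smallskip

\noindent(c) Beyond basic integration theory, we use Plancherel's theorem,
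Picard's theorem in a Banach space, and the compactness theorems of
Arzel\`a-Ascoli and Kolmogorov-Riesz.

\section{Weak solutions}

\noindent\emph{Notations. } Powers are odd: $u^m$ means $|u|^{m-1}u$, and
likewise for $1/m$. We write $u(t)$ for $u(\cdot,t)$, and the subscript in
$C_0^1$ or $C_0^\infty$ indicates compact support. Integrals without a domain
are taken over $\R^N$.

The energy form of the operator is
$$
\En(v,w)=\frac12\iint(v(x)-v(y))(w(x)-w(y))K(x-y)\,dxdy,\qquad\En(v)=\En(v,v).
$$
By Plancherel's theorem, $\En(v)=\|(-\Delta)^{\sigma/4}v\|_2^2\le\|v\|_{H^1}^2$
for $v\in L^2$; see \cite[Section 3]{DPV}. The space $\Hs$ is the completion of
$C_0^\infty(\R^N)$ in the norm $\En^{1/2}$. A function $v$ belongs to it if it
is the a.e.\ limit of a Cauchy sequence $\psi_j\in C_0^\infty$, in which case
$\En(v-\psi_j)\to0$ by Fatou's lemma. (If $N=1\le\sigma$, functions that differ
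by a constant define the same element. This will play no role.) The scalar
product of $\Hs$ is
$\En(v,w)=\int(-\Delta)^{\sigma/4}v\,(-\Delta)^{\sigma/4}w$, so
\cite[Definition 3.1]{PQRV} reads as follows.

\begin{Definition}\label{def:weak}
A weak solution to Problem~\eqref{eq:main} is a function
$u\in C([0,\infty):L^1(\R^N))$ with $u(0)=f$ and
$u^m\in L^2_{\rm loc}((0,\infty):\Hs)$, such that
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int u\,\partial_t\varphi\,dxdt
=\int_0^\infty\En(u^m,\varphi)\,dt
\qquad\mbox{for all }\varphi\in C_0^1(\R^N\times(0,\infty)).
\end{equation}
\end{Definition}

Let $V$ be the vector space of measurable functions $v:\R^N\to\R$ such that
$\En(v)<\infty$ and $|\{|v|>\lambda\}|<\infty$ for all $\lambda>0$. Notice that
$g^m\in V$ whenever $g\in L^1$ and $\En(g^m)<\infty$.

\begin{Lemma}\label{lem:density}
For every $v\in V$ there are $\psi_j\in C_0^\infty(\R^N)$ such that
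$\psi_j\to v$ a.e., $\En(\psi_j-v)\to0$ and
$\|\psi_j\|_\infty\le\|v\|_\infty$. In particular, $V\subset\Hs$.
\end{Lemma}

\noindent{\it Proof. } Put $v_j=\mbox{sign}(v)\min\{(|v|-1/j)_+,j\}\in L^2$.
Then $v_j\to v$ pointwise and $|v_j(x)-v_j(y)|\le|v(x)-v(y)|$, so
$\En(v_j-v)\to0$ by dominated convergence. The mollifications of $v_j$ lie in
$H^1\cap C^\infty$ and converge to $v_j$ in $L^2$ and in energy, by Plancherel's
theorem. Each of them is the $H^1$ limit of its products with smooth cut-off
functions. Neither operation increases the supremum norm. We may thus choose
$\psi_j\in C_0^\infty$ with $\|\psi_j\|_\infty\le\|v\|_\infty$ and
$\|\psi_j-v_j\|_2^2+\En(\psi_j-v_j)\le2^{-j}$, which also gives
$\psi_j-v_j\to0$ a.e. \qed

Let $u$ be a weak solution. Taking $\varphi=\eta(t)\psi(x)$ in \eqref{eq:weak}
and using the continuity of $u$ in $L^1$, we get
\begin{equation}\label{eq:integrated}
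\int(u(t_2)-u(t_1))\,\psi\,dx=-\int_{t_1}^{t_2}\En(u^m(\tau),\psi)\,d\tau,
\qquad 0<t_1<t_2,
\end{equation}
for $\psi\in C_0^\infty(\R^N)$. By Lemma~\ref{lem:density} and dominated
convergence, \eqref{eq:integrated} holds for every bounded $\psi\in V$.

\section{Uniqueness}

\noindent{\it Proof of Theorem~\ref{th:contraction}. } Fix $\varepsilon>0$, let
$\theta(r)=\min\{r_+/\varepsilon,1\}$, and define for $a,b\in\R$
$$
F(a,b)=\int_b^a\theta(r^m-b^m)\,dr,\qquad G(a,b)=\int_b^a\theta(a^m-r^m)\,dr.
$$
Both functions lie between $0$ and $(a-b)_+$, and tend to $(a-b)_+$ as
$\varepsilon\to0$. Since $\theta$ is nondecreasing, $F$ is convex in $a$ and $G$
is convex in $b$, whence
\begin{equation}\label{eq:convex}
\begin{array}{l}
F(a,b)-F(a',b)\le(a-a')\,\theta(a^m-b^m),\\[2mm]
G(a,b)-G(a,b')\le(b'-b)\,\theta(a^m-b^m).
\end{array}
\end{equation}

We evaluate the two solutions at independent times $t,s>0$, and put
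$$
I(t,s)=\int F(u_1(t),u_2(s))\,dx,\qquad J(t,s)=\int G(u_1(t),u_2(s))\,dx,
$$
$$
w=u_1^m(t)-u_2^m(s),\qquad
w_h=\frac1h\int_0^h\big(u_1^m(t-\tau)-u_2^m(s-\tau)\big)\,d\tau,
$$
where $0<h<\min\{t,s\}$ and the last integral is taken in $\Hs$. For a.e.\
$(t,s)$ we have $w\in V$, so $\psi=\theta(w)$ is a bounded element of $V$. As
$\theta$ is nondecreasing and Lipschitz, $\En(w,\psi)\ge0$ and
$\En(\psi)\le\varepsilon^{-2}\En(w)$. We use \eqref{eq:convex}, and then
\eqref{eq:integrated} for both solutions with this same $\psi$, to obtain
\begin{align*}
&\frac{I(t,s)-I(t-h,s)}h+\frac{J(t,s)-J(t,s-h)}h\\
&\qquad\le\int\Big(\frac{u_1(t)-u_1(t-h)}h-\frac{u_2(s)-u_2(s-h)}h\Big)\psi\,dx
=-\En(w_h,\psi)\\
&\qquad\le\En(w-w_h,\psi)\le\varepsilon^{-1}\En(w-w_h)^{1/2}\En(w)^{1/2}.
\end{align*}
As $h\to0$ we have $w_h\to w$ in $L^2_{\rm loc}((0,\infty)^2:\Hs)$, so the last
expression tends to zero in $L^1_{\rm loc}((0,\infty)^2)$. Therefore
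$\partial_tI+\partial_sJ\le0$ in the sense of distributions in $(0,\infty)^2$.

Now let $\varepsilon\to0$. Both $I$ and $J$ converge boundedly on compact sets
to
$$
W(t,s)=\int(u_1(t)-u_2(s))_+\,dx,
$$
and hence $(\partial_t+\partial_s)W\le0$ in distributions. Since $W$ is
continuous in $[0,\infty)^2$, it is nonincreasing along the diagonal. Thus
$W(t,t)\le W(0,0)$. \qed

\section{Existence}

Let $M=\|f\|_1$. We may assume that $M>0$.

\subsection{The approximate problem}

We truncate the kernel, the nonlinearity and the datum:
$$
K_n(z)=C_{N,\sigma}\max\{|z|,2^{-n}\}^{-N-\sigma},\qquad
\phi_n(r)=r\,\big(\min\{\max\{|r|,1/n\},n\}\big)^{m-1},
$$
and $f_n=\max\{-n,\min\{f,n\}\}$. The kernel $K_n$ is integrable and increases
to $K$. The function $\phi_n$ is an odd, increasing, Lipschitz bijection of
$\R$, equal to $r^m$ for $1/n\le|r|\le n$. Hence $\phi_n(r)\to r^m$ and
$\phi_n^{-1}(r)\to r^{1/m}$ locally uniformly.

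The operator $L_nv(x)=\int(v(x)-v(y))K_n(x-y)\,dy$ is bounded in $L^1$ and in
$L^\infty$, so $v\mapsto L_n\phi_n(v)$ is globally Lipschitz in
$X=L^1\cap L^\infty$. By Picard's theorem there is $u_n\in C^1([0,\infty):X)$
such that
\begin{equation}\label{eq:approx}
\partial_tu_n+L_n\phi_n(u_n)=0,\qquad u_n(0)=f_n.
\end{equation}
Functions in $C^1([0,\infty):X)$ are locally absolutely continuous in $t$ for
a.e.\ $x$. This justifies the chain rule under the integral sign, which we use
below for a.e.\ $t$.

Let $\En_n$ be the form $\En$ with $K_n$ in place of $K$. By symmetry,
$\int\psi L_nv=\En_n(v,\psi)$ for $v\in L^1$ and $\psi\in L^\infty$. When $\psi$
is the characteristic function of a measurable set $A$, this says that
\begin{equation}\label{eq:flux}
\int_AL_nv\,dx=\int_A\int_{\R^N\setminus A}(v(x)-v(y))K_n(x-y)\,dydx.
\end{equation}

\begin{Lemma}\label{lem:compact}
For all $n\ge1$, $t,h\ge0$ and $\xi\in\R^N$ we have
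\begin{equation}\label{eq:compact}
\begin{array}{c}
\|u_n(t)\|_1\le M,\qquad
\|u_n(\cdot+\xi,t)-u_n(\cdot,t)\|_1\le\|f(\cdot+\xi)-f\|_1,\\[2mm]
\|u_n(t+h)-u_n(t)\|_1\le\omega(h),
\end{array}
\end{equation}
where $\omega$ does not depend on $n$ or $t$, and $\omega(h)\to0$ as $h\to0$.
\end{Lemma}

\noindent{\it Proof. } Let $w\in C^1([0,\infty):X)$ satisfy
$\partial_tw+L_n\phi_n(w)=g$, with $g\in L^1$ independent of time. The function
$v=\phi_n(u_n)-\phi_n(w)$ is positive in $A=\{u_n(t)>w(t)\}$ and nonpositive
outside it. By \eqref{eq:flux},
$$
\frac d{dt}\int(u_n-w)_+=-\int_AL_nv-\int_Ag\le\int_A|g|.
$$
Adding the corresponding inequality for $(w-u_n)_+$, we get
\begin{equation}\label{eq:stability}
\|u_n(t)-w(t)\|_1\le\|f_n-w(0)\|_1+t\|g\|_1.
\end{equation}
The choices $w=0$, $w=u_n(\cdot+\xi,\cdot)$ and $w=u_n(\cdot,\cdot+h)$, all with
$g=0$, give \eqref{eq:compact} with $\omega(h)=\sup_n\|u_n(h)-f_n\|_1$.

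It remains to see that $\omega(h)\to0$. Given $\varepsilon>0$, take
$\psi\in C_0^\infty$ with $\|f-\psi^{1/m}\|_1<\varepsilon$. (Approximate $f$ by
a continuous function with compact support, and mollify its $m$-th power.) The
functions $w_n=\phi_n^{-1}(\psi)$ have the same support as $\psi$ and converge
uniformly to $\psi^{1/m}$, so $\|f_n-w_n\|_1<\varepsilon$ for $n\ge n_0$. We
apply \eqref{eq:stability} to the stationary function $w=w_n$, for which
$g=L_n\psi$, and find
$$
\|u_n(h)-f_n\|_1\le2\varepsilon+h\|L_n\psi\|_1,\qquad n\ge n_0.
$$
Since $K_n$ is even and $K_n\le K$,
$$
\|L_n\psi\|_1\le\frac12\int\|2\psi-\psi(\cdot+z)-\psi(\cdot-z)\|_1K(z)\,dz
\le C_\psi\int\min\{1,|z|^2\}K(z)\,dz,
$$
which is finite and independent of $n$. The finitely many $u_n$ with $n<n_0$ are
continuous at $t=0$. Hence $\limsup_{h\to0}\omega(h)\le2\varepsilon$. \qed

\subsection{Smoothing effect}

This is the only place where the condition $m>m_*$ is used.

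\begin{Proposition}\label{pro:smoothing}
Let $m>m_*$. There is $C=C(m,N,\sigma)$ such that, for each $\tau>0$ and all
sufficiently large $n$,
$$
\|u_n(\tau)\|_\infty\le U(\tau):=C\,\tau^{-\gamma}M^{\sigma\gamma/N},\qquad
\int_\tau^\infty\En_n(\phi_n(u_n))\,dt\le M\,U(\tau)^m.
$$
\end{Proposition}

\noindent{\it Proof. } Fix a time $t$ and a level $k\in[2/n,n]$, and let
$A=\{u_n(t)>k\}$. Define $R$ by $|B_R|=4M/k$. Since $k\le n$, we have
$R\ge2^{-n}$ once $n$ is large, depending only on $M$ and $N$. By Chebyshev's
inequality,
$$
|\{u_n(t)>k/2\}|\le 2M/k=|B_R|/2.
$$
So, for each $x\in A$, the points $y$ with $u_n(y,t)\le k/2$ fill at least half
of the ball $B_R(x)$. At these points
$$
\phi_n(u_n(x,t))-\phi_n(u_n(y,t))\ge(1-2^{-m})k^m,\qquad
K_n(x-y)\ge C_{N,\sigma}R^{-N-\sigma}.
$$
At all other $y\notin A$ the difference on the left is nonnegative. Thus
\eqref{eq:flux} gives
\begin{equation}\label{eq:key}
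\int_AL_n\phi_n(u_n)\ge|A|\,\frac{|B_R|}2\,(1-2^{-m})k^m\,
\frac{C_{N,\sigma}}{R^{N+\sigma}}
=c\,M^{-\sigma/N}k^{m+\sigma/N}|A|,
\end{equation}
with $c=c(m,N,\sigma)>0$.

We now let the level move according to \eqref{eq:ode}, with this constant $c$
and $k(0)=n$. As $m>m_*$, we have $0<\gamma<\infty$ and
$$
k(t)=\Big(n^{-1/\gamma}+\frac c\gamma\,M^{-\sigma/N}t\Big)^{-\gamma}.
$$
With $C=(\gamma/c)^\gamma$, the value $k(\tau)$ increases to $U(\tau)$ as
$n\to\infty$. In particular $2/n\le k(t)\le n$ in $[0,\tau]$ for large $n$. For
$A=\{u_n(t)>k(t)\}$, which has measure at most $M/k(\tau)$,
estimate~\eqref{eq:key} yields
$$
\frac d{dt}\int(u_n-k)_+=-\int_AL_n\phi_n(u_n)-k'|A|\le0,\qquad 0<t<\tau.
$$
The integral on the left vanishes at $t=0$, so
$u_n(\tau)\le k(\tau)\le U(\tau)$. The same argument applies to $-u_n$, because
$\phi_n$ is odd. This proves the first bound.

For the second, let $\Phi_n(r)=\int_0^r\phi_n$, so that
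$0\le\Phi_n(r)\le|r|\phi_n(|r|)$. Multiplying \eqref{eq:approx} by $\phi_n(u_n)$
and integrating, we obtain
$$
\int_\tau^\infty\En_n(\phi_n(u_n))\,dt\le\int\Phi_n(u_n(\tau))\,dx
\le M\phi_n(U(\tau)),
$$
and $\phi_n(U(\tau))=U(\tau)^m$ for large $n$. \qed

\subsection{Passing to the limit}

\noindent{\it Proof of Theorem~\ref{th:main}. } Uniqueness follows from
Theorem~\ref{th:contraction}, so we only have to construct a solution satisfying
\eqref{eq:smoothing}.

By the first two estimates in \eqref{eq:compact} and the Kolmogorov-Riesz
theorem, the functions $u_n(t)$ lie in a compact subset of $L^1(B)$, for every
ball $B$. By the third, they are equicontinuous in $t$. The Arzel\`a-Ascoli
theorem and a diagonal argument give a subsequence that converges to some $u$ in
$C([0,T]:L^1(B))$ for all $T$ and $B$, and a.e.\ in $\R^N\times(0,\infty)$. By
Fatou's lemma,
$$
\|u(t)\|_1\le M,\qquad\|u(t+h)-u(t)\|_1\le\omega(h).
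$$
Hence $u\in C([0,\infty):L^1(\R^N))$, and $u(0)=f$. The first bound in
Proposition~\ref{pro:smoothing} gives \eqref{eq:smoothing}.

We finally check the energy condition and the equation. Write
$$
D_nv(x,y,t)=(v(x,t)-v(y,t))\sqrt{K_n(x-y)/2},
$$
and define $Dv$ in the same way with $K$. Fix $\tau>0$ and let
$Y=L^2(\R^{2N}\times(\tau,\infty))$. The functions $D_n\phi_n(u_n)$ converge
a.e.\ to $Du^m$, and for large $n$ they are bounded in $Y$ by
Proposition~\ref{pro:smoothing}. Therefore $Du^m\in Y$, and the convergence
holds weakly in $Y$. By Lemma~\ref{lem:density}, $u^m(t)\in\Hs$ for a.e.\ $t$.
Since $D$ embeds $\Hs$ isometrically into $L^2(\R^{2N})$, it follows that
$u^m\in L^2((\tau,\infty):\Hs)$.

If $\varphi\in C_0^1(\R^N\times(\tau,\infty))$, then $D\varphi\in Y$, and
$D_n\varphi\to D\varphi$ strongly in $Y$ by dominated convergence. Equation
\eqref{eq:approx} gives
$$
\int_0^\infty\!\!\int u_n\,\partial_t\varphi\,dxdt
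=\langle D_n\phi_n(u_n),D_n\varphi\rangle_Y.
$$
Letting $n\to\infty$ we obtain \eqref{eq:weak}. As $\tau>0$ is arbitrary, $u$ is
a weak solution. \qed

\section{Comments and extensions}

\noindent{\sc $\bullet$ Data in $L^p$. } For a constant $k>0$,
identity~\eqref{eq:flux} with $A=\{\pm u_n>k\}$ shows that $\int(|u_n|-k)_+$ is
nonincreasing in time. Integrating against $p(p-1)k^{p-2}\,dk$ we get
$\|u_n(t)\|_p\le\|f\|_p$ for $1<p<\infty$, and the choice $k=\|f\|_\infty$ covers
$p=\infty$. These bounds pass to the limit. By uniqueness we may restart from
any time, so all $L^p$ norms of the solution are nonincreasing.

Now let $m>0$ and $f\in L^1\cap L^p$, with $1\le p<\infty$ and
$p>(1-m)N/\sigma$. In the proof of Proposition~\ref{pro:smoothing} we can use
Chebyshev's inequality in $L^p$ and take $|B_R|=2(2\|f\|_p/k)^p$. Again
$R\ge2^{-n}$ for $k\le n$ and $n$ large, and the barrier equation becomes
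$k'=-c\|f\|_p^{-p\sigma/N}k^{m+p\sigma/N}$. Nothing else changes. We obtain a
unique weak solution, also when $m\le m_*$, and it satisfies
$$
\|u(t)\|_\infty\le C\,t^{-\gamma_p}\|f\|_p^{p\sigma\gamma_p/N},\qquad
\gamma_p=(m-1+p\sigma/N)^{-1}.
$$

\medskip

\noindent{\sc $\bullet$ Further properties. } Along the way we have recovered
parts (iii), (iv) and (v) of \cite[Theorem 2.2]{PQRV}. The other properties
listed there (integrability of $\partial_tu$, conservation of mass, positivity,
H\"older regularity and dependence on $m$ and $\sigma$) are not needed for
existence or uniqueness, and we do not reprove them.

\medskip

\noindent{\sc $\bullet$ The local limit. } The constant $c$ in \eqref{eq:key}
contains the factor $C_{N,\sigma}$, which vanishes as $\sigma\to2$. The barrier
argument is thus specific to nonlocal diffusion, and gives no information on the
standard porous medium equation.

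\end{document}
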